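\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Connection between the symmetric discrete AKP system and all bilinear equations of the discrete KdV type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wang, Zhang and Maruno derived bilinear forms of the Adler-Bobenko-Suris equations H1, H2, H3, Q1 and Q3, one at a time, from the symmetric discrete AKP system. We prove that \emph{every} constant-coefficient bilinear difference or differential-difference equation with the same soliton $\tau$-functions comes from this system by reductions and continuum limits. This includes their 8-point equations, for which such a derivation was left open. We also show that on $\Z^r$ there are only finitely many linearly independent difference equations of this kind. Each has width at most $2r-1$ in every direction, and this bound is sharp. There are exactly 5 on $\Z^2$ and, for non-resonant spacing parameters, exactly 112 on $\Z^3$.

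\begin{description}
\item[Keywords:] symmetric discrete AKP system, bilinear equation, Adler-Bobenko-Suris equations, reduction, continuum limit, Pfaffian
\end{description}
\end{abstract}

\section{Introduction}\label{sec-1}

Many bilinear equations of soliton theory descend from the discrete AKP (dAKP) equation of Hirota and Miwa \cite{Hirota81,Miwa}. When the plane wave factors are those of the discrete Korteweg-de Vries (dKdV) equation, the dAKP $\tau$-function has a reflection symmetry \cite{LNSZ}. It then solves the dAKP equation, its higher order versions \cite{OHTI} and all their reflections. These equations form the symmetric dAKP system.

Wang, Zhang and Maruno \cite{WZM} connected this system with the Adler-Bobenko-Suris (ABS) list \cite{ABS}. They wrote the bilinear forms of H1, H2, H3, Q1 and Q3 (cf.\ \cite{HZ09}) in terms of one $\tau$-function, and for each of them found a suitable reduction or continuum limit. They also met a 4-dimensional 8-point equation which has the same solutions, but which they could not obtain as a reduction. Later Atkinson \cite{Atk} showed that the ABS equations other than Q4 and A2 have a common $\tau$-function, governed by a reduction of Miwa's equation. These works treat particular equations. They do not tell whether every bilinear equation for this $\tau$-function is a reduction, or how many such equations exist.

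For the continuous KdV hierarchy there are infinitely many bilinear equations, and they were counted degree by degree in \cite{SM,DJKM}. A description by Schur $Q$-functions is formulated as a conjecture in \cite{ASY}. On the lattice, large families of bilinear identities are known \cite{Miwa,OHTI,Veks}, and equations on a $3\times3$ stencil were searched for in \cite{HZ13}. We know of no completeness result that allows arbitrary stencils.

We answer both questions. Say that a bilinear equation is of the \emph{dKdV type} if it is satisfied by all the soliton $\tau$-functions of \cite{WZM}. Our results are the following.
\begin{itemize}
\item Every equation of the dKdV type, on any stencil and with or without Hirota derivatives, is a limit of linear combinations of explicit equations on a cube (Theorem~\ref{th-3}). The cube equations follow from the three-term dAKP equation and its reflections (Theorem~\ref{th-2}). The bilinear ABS equations of \cite{WZM} and the 8-point equations are special cases.
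\item On $\Z^r$ the difference equations of the dKdV type form a finite-dimensional space, and we find the exact bound on their stencils (Theorem~\ref{th-5}). The dimension is 5 for $r=2$, and 112 for $r=3$ with non-resonant parameters (Theorems~\ref{th-6} and~\ref{th-7}).
\end{itemize}
The tools we borrow are Schur's Pfaffian identity \cite{Schur} and the $\widetilde Q$-polynomials of Pragacz and Ratajski \cite{PR}. Lemma~\ref{lem-3} is a lattice counterpart of the description in \cite{ASY}.

Section~\ref{sec-2} fixes notation, and section~\ref{sec-3} develops three ways of handling the $N$-soliton condition. Section~\ref{sec-4} treats the symmetric dAKP system, and section~\ref{sec-5} its reductions. The classification is in section~\ref{sec-6}, and section~\ref{sec-7} concludes. Appendix~\ref{App-A} completes the count in three dimensions.

\section{Mathematical preliminary}\label{sec-2}

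Let $n\in\Z^r$, with unit vectors $e_i$ and spacing parameters $a_i\in\C$. Throughout, the parameters are \emph{admissible}, which means that they are nonzero and have distinct squares. Indices on $\tau$ denote shifts, for example
\[
\tau_i=\tau(n+e_i),\qquad \tau^i=\tau(n-e_i),\qquad \tau_{i}^{j}=\tau(n+e_i-e_j),
\]
and $\tau_{\bar i}$ is shifted forward in every direction except the $i$-th. Indices on other letters are labels.

We allow continuous variables $t=(t_1,\dots,t_l)$. The plane wave factor is
\begin{equation}\label{PWF}
\rho(k)=e^{t\cdot\theta(k)}\prod_{i=1}^r h_i(k)^{n_i},\qquad h_i(k)=\frac{a_i+k}{a_i-k},
\end{equation}
where each component of $\theta$ is an odd rational function with poles only among $\pm a_i$ and $\infty$. The $N$-soliton $\tau$-function is
\begin{equation}\label{tau}
\tau=\sum_{I\subset\{1,\dots,N\}}\ \prod_{j\in I}\eta_j\rho(k_j)\prod_{i<j;\ i,j\in I}\Bigl(\frac{k_i-k_j}{k_i+k_j}\Bigr)^2 ,
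\end{equation}
with constants $\eta_j,k_j$. For $\theta=\bigl(2k,\,-2k/(a_3^2-k^2)\bigr)$ this is, up to a gauge factor, the universal Casoratian of \cite[Theorem 5]{WZM}.

A bilinear equation with total index $T\in\Z^r$ is a finite sum
\begin{equation}\label{B}
\mathcal B\equiv\sum_{m\in T+2\Z^r}C_m(D_t)\,\tau\Bigl(n+\frac{T+m}{2}\Bigr)\cdot\tau\Bigl(n+\frac{T-m}{2}\Bigr)=0,
\end{equation}
where the $C_m$ are polynomials with constant coefficients and $D_t$ denotes Hirota's derivatives. It is of the \emph{dKdV type} if \eqref{tau} solves it for all $N$, $k_j$ and $\eta_j$. Adding an even vector to $T$ only shifts the equation, so we may do this freely. We call $T\bmod2$ the \emph{class} of the equation.

If the $C_m$ are constants, we speak of a \emph{lattice equation} and write it as
\[
\sum_m c_mB_m=0,\qquad B_m=\tau\Bigl(n+\frac{T+m}{2}\Bigr)\tau\Bigl(n+\frac{T-m}{2}\Bigr).
\]
In counting equations we identify $B_m$ with $B_{-m}$. The \emph{width} in direction $i$ is the largest $|m_i|$ that occurs. For $d\in\Z_{\ge0}^r$, the \emph{box} $d$ is the set of $m\equiv d\pmod 2$ with all $|m_i|\le d_i$, and $|d|=\sum d_i$. The box $(1,\dots,1)$ is called the \emph{cube}.

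Introduce
\[
v_m(k)=\prod_{i=1}^r\Bigl(1+\frac k{a_i}\Bigr)^{\frac{T_i+m_i}2}\Bigl(1-\frac k{a_i}\Bigr)^{\frac{T_i-m_i}2},\qquad
g_\kappa(k)=\frac{\kappa-k}{\kappa+k}.
\]
Then $v_m(0)=1$, $v_m(-k)=v_{-m}(k)$ and $v_m\,g_{\pm a_i}=v_{m\mp2e_i}$. The \emph{symbols} of \eqref{B} are
\begin{equation}\label{symbol}
\sigma^N(k_1,\dots,k_N)=\sum_m C_m(\partial_t)\prod_{j=1}^N v_m(k_j)e^{t\cdot\theta(k_j)}\Big|_{t=0}.
\end{equation}
For $\epsilon\in\{\pm1\}^N$ write $\epsilon k=(\epsilon_1k_1,\dots,\epsilon_Nk_N)$. Applied to the pair $\prod_{\epsilon_j=1}\rho(k_j)$, $\prod_{\epsilon_j=-1}\rho(k_j)$, the bilinear operator in \eqref{B} gives
\begin{equation}\label{action}
\sigma^N(\epsilon k)\prod_{j=1}^N\frac{\rho(k_j)}{\prod_i(1-k_j/a_i)^{T_i}}.
\end{equation}
Finally, put
\[
\Delta(k)=\prod_{i<j}\frac{k_i-k_j}{k_i+k_j},\qquad
S^N[v](k_1,\dots,k_N)=\sum_{\epsilon}\Delta(\epsilon k)\prod_{j=1}^N v(\epsilon_jk_j).
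\]
We write $S[v]$ for the sequence $(S^N[v])_{N\ge0}$, and $S_m=S[v_m]=S_{-m}$. In this notation Hirota's $N$-soliton condition reads as follows.

\begin{lemma}\label{lem-1}
Equation \eqref{B} is of the dKdV type if and only if
\begin{equation}\label{NSC}
\sum_\epsilon\Delta(\epsilon k)\,\sigma^N(\epsilon k)=0\qquad\text{for all }N\ge0 .
\end{equation}
For a lattice equation this means $\sum_m c_mS_m=0$.
\end{lemma}

\begin{proof}
Substitute \eqref{tau} and take the coefficient of $\prod\eta_j^{\mu_j}$, where $\mu_j\in\{0,1,2\}$. A soliton with $\mu_j=2$ occurs in both factors and contributes a nonzero factor common to all terms. The solitons with $\mu_j=1$ are divided between the two factors according to a sign vector $\epsilon$. The product of their mutual phase factors is $\Delta(k)\Delta(\epsilon k)$. Now apply \eqref{action}.
\end{proof}

\section{The $N$-soliton condition}\label{sec-3}

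\subsection{Polynomial form}\label{sec-3-1}

Fix $R$, let $\Lambda=\C[\xi_1,\dots,\xi_R]$, and put
\[
P(k)=1+\xi_1k+\dots+\xi_Rk^R,\qquad P(k)P(-k)=\sum_{i\in\Z}\zeta_ik^i,\qquad \Lambda_0=\C[\zeta_2,\zeta_4,\dots,\zeta_{2R}].
\]
Define $Q_\alpha\in\Lambda$ for $\alpha\in\Z^N$ by the expansion in $|k_1|\gg\dots\gg|k_N|$,
\begin{equation}\label{Q}
\Delta(k)P(k_1)\cdots P(k_N)=\sum_\alpha Q_\alpha k^\alpha .
\end{equation}
For partitions these are the $\widetilde Q$-polynomials of \cite{PR}. Let $\mathcal P$ be the set of the $2^R$ partitions with distinct parts at most $R$. Let $\mathcal P_{\rm ev}$ consist of the $2^{\lfloor R/2\rfloor}$ of them whose parts are all even. Both sets contain the empty partition. Part (a) of the next lemma is known \cite{PR,LP}, and we include a short proof.

\begin{lemma}\label{lem-2}
{\rm(a)} The $Q_\lambda$, $\lambda\in\mathcal P$, are a basis of $\Lambda$ as a $\Lambda_0$-module.

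{\rm(b)} If all entries of $\alpha$ are even, then $Q_\alpha$ is a $\Lambda_0$-linear combination of the $Q_\lambda$ with $\lambda\in\mathcal P_{\rm ev}$.
\end{lemma}

\begin{proof}
(a) Give a monomial $\xi_\mu=\xi_{\mu_1}\xi_{\mu_2}\cdots$ the weight $\sum\mu_i$ and the height $\sum\mu_i^2$. By \eqref{Q}, $Q_\lambda$ is $\xi_\lambda$ plus terms in which units have been moved from smaller parts to larger ones. Such terms have the same weight and greater height. Likewise $\zeta_{2i}=(-1)^i\xi_i^2+{}$terms of greater height. So the lowest term of $Q_\lambda\prod_i\zeta_{2i}^{u_i}$ is $\pm\xi_\lambda\prod_i\xi_i^{2u_i}$. Every monomial arises in this way exactly once, and hence these products are a vector space basis of $\Lambda$.

(b) Add to \eqref{Q} the same series with two neighbouring variables $k,k'$ exchanged. The two expansions of the factor that couples $k$ and $k'$ add up to $2\sum_{p\in\Z}(-k'/k)^p$. In the remaining factors we may therefore set $k'=-k$. Then the couplings of $k$ and $k'$ to the other variables cancel, and we obtain
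\[
Q_{(\dots,i,j,\dots)}+Q_{(\dots,j,i,\dots)}=2(-1)^j\zeta_{i+j}\,Q_{(\dots,\dots)} ,
\]
where the entries $i,j$ are deleted on the right. By induction on the length, it suffices to consider strictly decreasing even $\alpha$. Finally, $Q_\alpha=0$ if $\alpha_1>R$ or $\alpha_N<0$, and $Q_{(\alpha,0)}=Q_\alpha$.
\end{proof}

For $x\in\C^R$, let $\mathcal A(x)$ be the quotient of $\Lambda$ by the relations $P(k)P(-k)=\prod_{i}(1-x_i^2k^2)$. These relations fix the values of the $\zeta_i$. Hence the $Q_\lambda$, $\lambda\in\mathcal P$, are a basis of $\mathcal A(x)$ for \emph{every} $x$, even if some $x_i$ coincide or vanish.

\begin{lemma}\label{lem-3}
Let $c$ be a linear functional on $\mathcal A(x)$, and put $\sigma^N=c(P(k_1)\cdots P(k_N))$. Then \eqref{NSC} holds if and only if $c(Q_\lambda)=0$ for all $\lambda\in\mathcal P_{\rm ev}$. Consequently
\begin{equation}\label{rank}
\dim\operatorname{span}\{S_m:\ m\text{ in the box }d\}\le 2^{\lfloor|d|/2\rfloor},
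\end{equation}
with equality for the cube.
\end{lemma}

\begin{proof}
The left side of \eqref{NSC} expands to $2^N\sum_{\alpha\ \rm even}c(Q_\alpha)k^\alpha$, so the first claim follows from Lemma~\ref{lem-2}(b).

For the second, take $T=d$ and $R=|d|$, and let $x$ contain each $1/a_i$ exactly $d_i$ times. Evaluation at $P=v_m$ is a functional on $\mathcal A(x)$. Thus $\sum c_mS_m=0$ amounts to $2^{\lfloor R/2\rfloor}$ linear conditions. For the cube, the evaluations are $2^R$ distinct algebra homomorphisms on an algebra of dimension $2^R$. They form a basis of the dual space, so the conditions are independent.
\end{proof}

\subsection{Pfaffian form}\label{sec-3-2}

Let $v$ be a rational function with $v(0)=1$. Let $\kappa_0=0$, and let $\kappa_1,\dots,\kappa_\nu$ be distinct and nonzero. Write $g_j=g_{\kappa_j}$, so that $g_0=-1$, and put
\[
f_j(k)=S^1[vg_j]=v(k)g_j(k)+v(-k)g_j(-k).
\]
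Call $J\subset\{0,\dots,\nu\}$ \emph{allowed} if it contains no $i\neq j$ with $\kappa_i=-\kappa_j$. For such $J$ let $v_J=v\prod_{j\in J\setminus\{0\}}g_j$, and let $\kappa_J$ be the list of the $\kappa_j$, $j\in J$.

\begin{lemma}\label{lem-4}
{\rm(a)} If $v\cdot(c_0+\sum_{j\ge1}c_jg_j)$ is an odd function, then $c_0S[v]+\sum_{j\ge1}c_jS[vg_j]=0$.

{\rm(b)} If $f_0,\dots,f_\nu$ are linearly independent, then so are the $S[v_J]$, where $J$ runs over the allowed sets of even size.

{\rm(c)} The relation $c\,S[v]+\sum c_{ij}\Delta(\kappa_i,\kappa_j)S[v_{\{i,j\}}]=0$, summed over allowed pairs $i<j$, holds if and only if
\[
\sum c_{ij}\,f_i\wedge f_j=0\qquad\text{and}\qquad c+\sum c_{ij}\Delta(\kappa_i,\kappa_j)=0 .
\]
\end{lemma}

\begin{proof}
If $u(0)=1$, then $S^{N+1}[u](k_1,\dots,k_N,0)=2S^N[u]$. So it is enough to check a relation for all odd $N$, or for all even $N$.

Schur's identity states that $\Delta(z)=\Pf\bigl((z_i-z_j)/(z_i+z_j)\bigr)$ for an even number of variables. Apply it to $z=(\kappa_J,\epsilon k)$, multiply by $\prod v(\epsilon_jk_j)$ and sum over $\epsilon$. For $|J|+N$ even this gives
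\begin{equation}\label{Pf}
\Delta(\kappa_J)\,S^N\Bigl[v\prod_{j\in J}g_j\Bigr]=\Pf\begin{pmatrix}U&F\\-F^{\mathsf T}&K\end{pmatrix},
\end{equation}
where $U_{ij}=\Delta(\kappa_i,\kappa_j)$, $F_{jp}=f_j(k_p)$ and $K_{pq}=S^2[v](k_p,k_q)$.

For $J=\{j\}$ and $N$ odd, \eqref{Pf} is linear in $f_j$, and $S^N[vg_0]=-S^N[v]$. This proves (a).

Now let $|J|$ and $N$ be even, so that the left side of \eqref{Pf} is $\Delta(\kappa_J)S^N[v_J]$. Denote by $\Pi_J(k_1,\dots,k_N)$ the Pfaffian \eqref{Pf} with $K$ replaced by zero. Expansion in the entries of $K$ turns \eqref{Pf} into
\[
\sum_{I\subset\{1,\dots,N\},\ |I|\ \rm even}\pm\,\Pi_J(k_I)\Pf(K_{I^c}),
\]
with signs that do not depend on $J$. By induction on $N$, the relation $\sum c_J\Delta(\kappa_J)S[v_J]=0$ is equivalent to $\sum c_J\Pi_J=0$ for all even $N$. We have $\Pi_J=0$ for $N>|J|$, and $\Pi_J=\pm\det F$ for $N=|J|$, with a sign depending only on $N$. Taking $N$ to be the largest $|J|$ that occurs proves (b). If all $|J|\le2$, the only conditions are those for $N=2$ and $N=0$, which proves (c).
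\end{proof}

Part (a) is a recipe for equations. Choose a point $m$ and distinct $\kappa_j\in\{\pm a_1,\dots,\pm a_r\}$. Let $L=W(k)/\prod_j(\kappa_j+k)$, where $W$ is a polynomial of degree at most $\nu$, and suppose that $v_mL$ is odd. Then $L(0)=0$, and partial fractions give the following equation of the dKdV type:
\begin{equation}\label{star}
\frac{L(\infty)}2\,B_m+\sum_{j=1}^\nu\frac{\operatorname{Res}_{k=-\kappa_j}L}{2\kappa_j}\,B_{m(j)}=0,\qquad m(j)=m\mp2e_i\ \text{ if }\kappa_j=\pm a_i .
\end{equation}

\subsection{Lowering the width}\label{sec-3-3}

\begin{lemma}\label{lem-5}
Suppose $\sum c_mS_m=0$, and let $M\ge2$ be the largest $|m_i|$ with $c_m\ne0$, for a fixed $i$. Then there are nonzero constants $\gamma_m$, independent of the coefficients $c_m$, such that
\[
\sum_{|m_i|=M}\gamma_mc_m\,S_{m-2\sgn(m_i)e_i}=0 .
\]
\end{lemma}

\begin{proof}
By definition,
\[
S^{N+1}[v](k,k_1,\dots,k_N)=v(k)\,S^N[vg_k]+v(-k)\,S^N[vg_{-k}].
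\]
Use this in the given relation, multiply by $(1-k/a_i)^{(M-T_i)/2}$ and let $k\to a_i$. After the multiplication, $v_m(\pm k)$ has a zero of exact order $(M\mp m_i)/2$ at $k=a_i$. So only the first term with $m_i=M$ and the second term with $m_i=-M$ survive.
\end{proof}

We call this operation \emph{lowering} in direction $i$. It is injective on the points with $|m_i|=M$ if $M\ge3$, and also if $M=2$ and only $m_i=2$ occurs. In these cases a nontrivial relation is lowered to a nontrivial relation.

\section{Symmetric dAKP system}\label{sec-4}

\subsection{Equations on a cube}\label{sec-4-1}

Consider $R$ directions with admissible parameters $b_1,\dots,b_R$. In \eqref{star} take $m=(1,\dots,1)$, $\kappa_j=b_j$ and $L=2(-1)^Rk^{2s+1}/\prod_j(b_j+k)$. The result is
\begin{equation}\label{cube}
\mathcal E_s\equiv\sum_{i=1}^R\frac{b_i^{2s}\,\tau_i\tau_{\bar i}}{\prod_{j\ne i}(b_i-b_j)}-\delta_{2s,R-1}\,\tau\tau_{12\cdots R}=0,\qquad 0\le2s\le R-1 .
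\end{equation}
For any $m\in\{\pm1\}^R$, the choice $\kappa_j=m_jb_j$ gives the reflected form
\begin{equation}\label{cube-m}
\mathcal E_s(m)\equiv\sum_{i=1}^R\frac{b_i^{2s}\,B_{m^{(i)}}}{\prod_{j\ne i}(m_ib_i-m_jb_j)}-\delta_{2s,R-1}B_m=0,
\end{equation}
where $m^{(i)}$ is $m$ with its $i$-th sign reversed. We call \eqref{cube-m} the \emph{cube equations}.

For $s=0$ they are the higher order dAKP equations of \cite{OHTI} and their reflections, which are the equations used in \cite{WZM}. The others are what Miwa's substitution \cite{Miwa} gives in the bilinear identity of the KdV hierarchy \cite{DJKM}. The point here is that nothing more is needed.

\begin{theorem}\label{th-1}
The cube equations span all lattice equations of the dKdV type on the cube.
\end{theorem}

\begin{proof}
Regard the $2^R$ symbols $B_m$ as independent, without identifying $B_m$ and $B_{-m}$. By Lemma~\ref{lem-3}, the equations of the dKdV type have codimension $2^{\lfloor R/2\rfloor}$. It suffices to show that the span of \eqref{cube-m} has at most this codimension.

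Let $p=\lceil R/2\rceil$. For fixed $m$ there are $p$ equations \eqref{cube-m}. By Vandermonde's determinant they can be solved for $B_{m^{(1)}},\dots,B_{m^{(p)}}$ in terms of $B_m$ and the $B_{m^{(j)}}$ with $j>p$. If $m'$ has $m'_i=-1$ for some $i\le p$, apply this with $m=m'^{(i)}$. Then $B_{m'}$ is expressed by symbols with fewer minus signs among the first $p$ entries. Repeating, we are left with the $2^{R-p}=2^{\lfloor R/2\rfloor}$ symbols whose first $p$ entries are $+1$.
\end{proof}

\subsection{The three-term equations imply the others}\label{sec-4-2}

Attach the parameter $a_{\pm e_i}=\pm a_i$ to the step $\pm e_i$. For three distinct steps $\alpha,\beta,\gamma$, the dAKP equation is
\begin{equation}\label{dAKP}
\begin{split}
(a_\alpha-a_\beta)\,\tau(n+\gamma)\tau(n+\alpha+\beta)&+(a_\beta-a_\gamma)\,\tau(n+\alpha)\tau(n+\beta+\gamma)\\
&+(a_\gamma-a_\alpha)\,\tau(n+\beta)\tau(n+\gamma+\alpha)=0 .
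\end{split}
\end{equation}
Steps along three different axes give the usual equation and its reflections. Two opposite steps give its reduction to a $2\times3$ block of points in a plane. The solitons \eqref{tau} satisfy all of these, because $a_i\to-a_i$ turns $h_i$ into $1/h_i$.

The next theorem concerns arbitrary solutions of \eqref{dAKP}, not only solitons. In the continuous theory it is likewise known that the simplest addition formula implies the whole hierarchy, see e.g.\ \cite{Shigyo}.

\begin{theorem}\label{th-2}
{\rm(a)} Let $r\ge2$. A nowhere vanishing solution of \eqref{dAKP} on $\Z^r$ satisfies every lattice equation of the dKdV type.

{\rm(b)} Let $R\ge3$. A nowhere vanishing function on $\{0,1\}^R$ that satisfies the dAKP equation and its reflections on every 3-dimensional face satisfies all the cube equations.
\end{theorem}

\begin{proof}
(a) Let $\mathcal I$ consist of the points on the coordinate axes and the points $e_1+e_j$, $j\ge2$. The values on $\mathcal I$ determine a nowhere vanishing solution in three steps.
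\begin{enumerate}
\item For $2\le i<j$, the equation with steps $e_1,e_i,e_j$ at $n=0$ gives $\tau(e_i+e_j)$.
\item In a coordinate plane, the equation on a $2\times3$ block can be solved for any corner. From the two axes and the point $(1,1)$ we get the row and the column through $(1,1)$. Every further row then has two adjacent known points and is filled from the neighbouring row.
\item If $n_i,n_j,n_l\ne0$, use the steps $\alpha=\sgn(n_i)e_i$, $\beta=\sgn(n_j)e_j$, $\gamma=-\sgn(n_l)e_l$ at the point $n-\alpha-\beta$. This expresses $\tau(n)$ by values at points of smaller $\ell^1$-norm.
\end{enumerate}
We divide only by values of $\tau$ and by nonzero constants. Hence the left side of a given lattice equation, at a given $n$, is a fixed rational function $\Phi$ of the values on a finite set $\mathcal I_0\subset\mathcal I$. This function is regular at the data of every nowhere vanishing solution. We may assume that $\mathcal I_0$ contains $0$, all $e_i$ and all $e_1+e_j$, $j\ge2$.

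Multiply \eqref{tau} at $t=0$ by the gauge factor $\exp(\beta_0+\sum\beta_in_i)$, and consider the map from $(\beta,\eta)$ to the values on $\mathcal I_0$. At the origin, its differential has as image the span of the functions $1$, $n_i$ and $\rho(k_j)$. We claim that for suitable $N$ and $k_j$ this is all of $\C^{\mathcal I_0}$.

Let $\varphi$ be a functional on $\C^{\mathcal I_0}$ that annihilates $1$, the $n_i$, and $\rho(k)$ for all $k$. The functions $1$ and $h_i^p$, $p\ne0$, are linearly independent, and
\[
h_1h_j=\omega_j+h_j(a_1)\,h_1+h_1(a_j)\,h_j
\]
with a constant $\omega_j$. Therefore, writing $\delta_n$ for evaluation at $n$,
\[
\varphi=\sum_{j\ge2}\varphi_j\bigl(\delta_{e_1+e_j}-\omega_j\delta_0-h_j(a_1)\delta_{e_1}-h_1(a_j)\delta_{e_j}\bigr).
\]
Applying $\varphi$ to $n_j$ gives $\varphi_j(1-h_1(a_j))=0$. Since $a_j\ne0$, we get $\varphi=0$, and the claim follows.

Thus soliton data fill a neighbourhood of $(1,\dots,1)$ in $\C^{\mathcal I_0}$. If the equation is of the dKdV type, then $\Phi$ vanishes there, and so it vanishes identically.

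(b) Use the same argument with $\mathcal I_0=\mathcal I\cap\{0,1\}^R$. Only steps 1 and 3 are needed, and they stay inside the cube.
\end{proof}

\section{Reductions to the equations of the dKdV type}\label{sec-5}

\subsection{The general case}\label{sec-5-1}

In \cite{WZM} the bilinear ABS equations are reached by letting spacing parameters coincide, which gives reductions and skew limits, or tend to infinity, which gives straight limits. We treat these operations together.

Let $\mathcal C(b)$ be a family of lattice equations on the $R$-dimensional cube, indexed by admissible $b$. Suppose that $d_i$ of the $b_j$ tend to $a_i$, for each $i$, and that the others tend to $\infty$. We say that $\mathcal C(b)$ \emph{tends to} an equation $\mathcal B$ of total index $d$ if every symbol $\sigma^N$ of $\mathcal C(b)$ converges to that of $\mathcal B$. By \eqref{action}, this means that the bilinear expressions themselves converge on every polynomial in plane wave factors, whether or not it is a solution.

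\begin{theorem}\label{th-3}
Every bilinear equation \eqref{B} of the dKdV type is, after a shift of $n$, the limit of a family of linear combinations of the cube equations \eqref{cube-m}.
\end{theorem}

\begin{proof}
Let $p$ bound the degrees of the $C_m$. Let $P_m(k;t)$ be the Taylor polynomial of order $p$ in $t$ of $v_m(k)e^{t\cdot\theta(k)}$. Choose the total index $d\equiv T\pmod2$ so large that the zeros of $v_m$ at $\pm a_i$ cancel the poles coming from $\theta$, for every $m$ in \eqref{B}. Then each $P_m$ is a polynomial in $k$. Choose $R\ge|d|$ bounding their degrees. Since $\theta$ is odd and regular at $0$,
\begin{equation}\label{jet}
P_m(0;t)=1,\qquad P_m(k;t)P_m(-k;t)=\prod_i\Bigl(1-\frac{k^2}{a_i^2}\Bigr)^{d_i}+O(|t|^{p+1}).
\end{equation}
For $G\in\Lambda$, let $G(P_m)$ be its value on the coefficients of $P_m$, and put
\[
c(G)=\sum_mC_m(\partial_t)\,G(P_m)\big|_{t=0}.
\]
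Let $x^0\in\C^R$ contain each $1/a_i$ exactly $d_i$ times, the other entries being zero. By \eqref{jet}, $c$ is a functional on $\mathcal A(x^0)$. By \eqref{symbol}, the symbols of $\mathcal B$ are $c(P(k_1)\cdots P(k_N))$. Lemmas~\ref{lem-1} and~\ref{lem-3} now give $c(Q_\lambda)=0$ for $\lambda\in\mathcal P_{\rm ev}$.

For admissible $b$ put $x_i=1/b_i$, and define a functional $c^x$ on $\mathcal A(x)$ by
\[
c^x(Q_\lambda)=c(Q_\lambda),\qquad\lambda\in\mathcal P .
\]
As in the proof of Lemma~\ref{lem-3}, $c^x$ is a linear combination of the evaluations at $P=\prod_i(1+m_ix_ik)$, $m\in\{\pm1\}^R$. So it defines a lattice equation $\mathcal C(b)$ on the cube. This equation is of the dKdV type by Lemma~\ref{lem-3}, and hence is a combination of cube equations by Theorem~\ref{th-1}.

Finally, write any $G\in\Lambda$ as $\sum_{\lambda\in\mathcal P}G_\lambda Q_\lambda$ with $G_\lambda\in\Lambda_0$. Then $c^x(G)=\sum G_\lambda(x)c(Q_\lambda)$ is a polynomial in $x$, and its value at $x^0$ is $c(G)$. Taking $G=P(k_1)\cdots P(k_N)$ shows that the symbols converge as $x\to x^0$.
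\end{proof}

\begin{remark}
All the bilinear forms of H1, H2, H3, Q1 and Q3 in \cite[Theorem 5]{WZM} are of the dKdV type. For admissible parameters they are therefore covered by Theorem~\ref{th-3}. So is any other bilinear form, of these equations or of Q2, that is written in terms of the $\tau$-function \eqref{tau}.
\end{remark}

\subsection{The 8-point equations}\label{sec-5-2}

For the 8-point equations of \cite{WZM} the reduction can be written down directly. Take $R=5$ and $b_i=a_i$. In the combination $\mathcal E_2-(a_4^2+a_5^2)\mathcal E_1+a_4^2a_5^2\mathcal E_0$ the terms with $i=4,5$ drop out, and we get
\begin{equation}\label{5D}
\sum_{i=1}^3\frac{(a_i+a_4)(a_i+a_5)}{\prod_{j\le3,\,j\ne i}(a_i-a_j)}\,\tau_i\tau_{\bar i}=\tau\tau_{12345}.
\end{equation}
Impose $a_4=a_3$ and $\tau_4=\tau_3$, shift back once in direction 3, and clear denominators. The result is
\begin{equation}\label{8pt}
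\begin{split}
&(a_1+a_3)(a_1+a_5)(a_2-a_3)\,\tau_1^3\tau_{235}-(a_1-a_3)(a_2+a_3)(a_2+a_5)\,\tau_2^3\tau_{135}\\
&\quad+2a_3(a_1-a_2)(a_3+a_5)\,\tau\tau_{125}-(a_1-a_2)(a_1-a_3)(a_2-a_3)\,\tau^3\tau_{1235}=0 .
\end{split}
\end{equation}
This is the equation $M_1'=0$ of \cite[Appendix A]{WZM}, whose derivation was left open there. The further reduction $a_5=a_3$, $\tau_5=\tau_3$ gives their 3-dimensional equation $\dot A=0$. By Theorem~\ref{th-2}(b), equation \eqref{5D} is a consequence of the dAKP equation and its reflections.

\section{Classification of the lattice equations}\label{sec-6}

\subsection{Small boxes}\label{sec-6-1}

Let $\mathcal N(d)$ be the number of linearly independent lattice equations of the dKdV type in the box $d$. The box has $\lceil\frac12\prod(d_i+1)\rceil$ points up to sign, so \eqref{rank} gives a lower bound for $\mathcal N(d)$.

\begin{theorem}\label{th-4}
For every $d$,
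\begin{equation}\label{count}
\mathcal N(d)\ \ge\ \Bigl\lceil\frac12\prod_{i=1}^r(d_i+1)\Bigr\rceil-2^{\lfloor|d|/2\rfloor}.
\end{equation}
Equality holds if all $d_i\le3$.
\end{theorem}

\begin{proof}
We must show equality in \eqref{rank} when all $d_i\le3$. If all $d_i\le1$, this is Lemma~\ref{lem-3}. Suppose that $d_i\in\{0,1\}$, and that $X$ is a set of points in the box $d$ whose $S_m$ are independent. Let $X'$ be obtained from $X$ by changing $m_i$ from $0$ to $2$, or from $\pm1$ to $\pm3$. A relation on $X\cup X'$ that involves $X'$ would be lowered to a nontrivial relation on $X$. So $X\cup X'$ is independent. It lies in the box $d+2e_i$ and has twice as many points as $X$. The theorem follows by induction.
\end{proof}

We refer to the passage from $X$ to $X\cup X'$ as \emph{doubling}.

\subsection{Finiteness}\label{sec-6-2}

\begin{theorem}\label{th-5}
Fix a class $T\in\{0,1\}^r$, and let $q_i$ be the number of $j\ne i$ with $T_j=1$. Every lattice equation of the dKdV type in this class has width at most
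\begin{equation}\label{width}
2r-1-q_i
\end{equation}
in direction $i$. Conversely, every $M\equiv T_i\pmod2$ with $2\le M\le2r-1-q_i$ occurs as such a width. In particular, the lattice equations of the dKdV type on $\Z^r$ form a finite-dimensional space.
\end{theorem}

\begin{proof}
Take $i=1$ and put $\nu=2(r-1)-q_1$. Let $\kappa_1,\dots,\kappa_\nu$ consist of $a_j$ for each $j\ge2$ with $T_j=1$, and of both $\pm a_j$ for each $j\ge2$ with $T_j=0$. For $M\equiv T_1\pmod 2$ let $m^0=(M,T_2,\dots,T_r)$ and $v=v_{m^0}$. Then
\begin{equation}\label{v}
v(k)=(a_1+k)^M\prod_{j=1}^\nu(\kappa_j+k)\times(\text{an even function}).
\end{equation}

Suppose that an equation has width $M+2$ in direction 1, with $M\ge\nu$. Since $B_m=B_{-m}$, we can write it using only points with $m_1\ge0$. Lowering in direction 1 gives a nontrivial relation on points with $m_1=M$. Next, lower in each direction $j\ge2$ as long as the width there is at least 3. We end with a nontrivial relation on the points
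\[
(M,m_2,\dots,m_r),\qquad m_j\in\{\pm1\}\ \text{ if }T_j=1,\qquad m_j\in\{0,\pm2\}\ \text{ if }T_j=0 .
\]
The $v_m$ at these points are exactly the $v_J$ of Lemma~\ref{lem-4}(b). Hence there is a nontrivial relation $\sum_{j=0}^\nu\ell_jf_j=0$.

Write $\sum\ell_jg_j=W(k)/\prod_{j\ge1}(\kappa_j+k)$. Here $\deg W\le\nu$, and $W\ne0$ because the $g_j$ are independent. By \eqref{v}, the relation says that the polynomial $(a_1+k)^MW(k)$ is odd. It is then divisible by $k(a_1-k)^M$, and so is $W$. This gives $\deg W\ge M+1>\nu$, a contradiction. So the width is at most $\nu+1$, which is \eqref{width}.

For the converse let $2\le M\le\nu+1$. Add $a_1$ to the list of the $\kappa_j$, and take
\begin{equation}\label{Lsharp}
L(k)=\frac{k(a_1-k)^{M-1}}{(a_1+k)\prod_{j=1}^\nu(\kappa_j+k)} .
\end{equation}
By \eqref{v}, $vL$ is odd, so \eqref{star} applies at $m^0$. All the residues of $L$ are nonzero, and the points that occur are distinct even up to sign. Thus the equation has width $M$.
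\end{proof}

\subsection{Two dimensions}\label{sec-6-3}

For $r=2$, Theorem~\ref{th-5} confines the four classes to the boxes $(1,1)$, $(2,2)$, $(3,2)$ and $(2,3)$. By Theorem~\ref{th-4} these contain $0$, $1$, $2$ and $2$ equations. To find them, use \eqref{star} at $m=(M,0)$ with
\[
L=\frac{k(a_1-k)^{M-1}}{(a_1+k)(k^2-a_2^2)},\qquad M=1,2,3 .
\]
This yields
\begin{subequations}\label{2D}
\begin{align}
&(a_1+a_2)\,\tau_1^2\tau_2-(a_1-a_2)\,\tau_{12}\tau^2-2a_2\,\tau\tau_1=0,\label{2Da}\\
&(a_1+a_2)^2\,\tau_1^2\tau_2^1-(a_1-a_2)^2\,\tau_{12}\tau^{12}-4a_1a_2\,\tau\tau=0,\label{2Db}\\
&(a_1+a_2)^3\,\tau_{11}^2\tau_2^1-(a_1-a_2)^3\,\tau_{112}\tau^{12}+2a_2(a_1^2-a_2^2)\,\tau_{11}\tau^1-8a_1^2a_2\,\tau\tau_1=0.\label{2Dc}
\end{align}
\end{subequations}
The first two are Hirota's bilinear dKdV and discrete-time Toda equations \cite{Hirota77}. We have proved the following.

\begin{theorem}\label{th-6}
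For all admissible $a_1,a_2$, the lattice equations of the dKdV type on $\Z^2$ form a space of dimension $5$. A basis consists of \eqref{2D} and the images of \eqref{2Da} and \eqref{2Dc} under the exchange of the two directions.
\end{theorem}

\subsection{Three dimensions}\label{sec-6-4}

We call $a_1,a_2,a_3$ \emph{non-resonant} if, for every permutation $(i,j,l)$ of $(1,2,3)$,
\begin{equation}\label{res}
2a_i^2\ne a_j^2+a_l^2,\qquad 3a_l^2\ne2a_i^2+a_j^2 .
\end{equation}

\begin{theorem}\label{th-7}
For admissible non-resonant parameters, the lattice equations of the dKdV type on $\Z^3$ form a space of dimension $112$. They are distributed as follows.
\begin{center}
\begin{tabular}{cccc}
\hline
class & box containing all equations & dimension & number of such classes\\
\hline
$(1,1,1)$ & $(3,3,3)$ & $16$ & $1$\\
$(1,1,0)$ & $(3,3,2)$ & $8$ & $3$\\
$(1,0,0)$ & $(5,4,4)$ & $20$ & $3$\\
$(0,0,0)$ & $(4,4,4)$ & $12$ & $1$\\
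\hline
\end{tabular}
\end{center}
\end{theorem}

The boxes come from Theorem~\ref{th-5}. Theorem~\ref{th-4} gives the first two dimensions as $32-16$ and $24-16$. The last two are computed in Appendix~\ref{App-A}. Condition \eqref{res} is used only for the upper bound in the class $(1,0,0)$ and its permutations.

\section{Conclusions}\label{sec-7}

The connection found in \cite{WZM} between the symmetric dAKP system and the bilinear ABS equations holds for every bilinear equation with the same soliton solutions. The three-term equations imply the cube equations, and these produce all the others by reductions and continuum limits. The 8-point equations come from the cube equations with $s=0,1,2$ in five dimensions.

With a fixed number of lattice directions, only finitely many independent lattice equations exist. A search for a bilinear difference form with the solutions \eqref{tau} can thus be restricted to the boxes of Theorem~\ref{th-5}, where Lemma~\ref{lem-3} reduces it to finite linear algebra.

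Some questions remain. We have not determined the exact dimension for resonant parameters on $\Z^3$, or for $r\ge4$ beyond the boxes of Theorem~\ref{th-4}. Equation Q4, whose known solitons are not built from \eqref{PWF}, is outside the scope of this paper. It would also be natural to look for a finiteness theorem for the discrete Boussinesq $\tau$-function.

\appendix
\section{Proof of Theorem~\ref{th-7}}\label{App-A}

\subsection{Relations on small faces}\label{App-A-1}

Write $a,b,c$ for $a_1,a_2,a_3$, and $A,B,C$ for their squares. In the setting of Lemma~\ref{lem-4}, let $E$ have the basis $w_0,\dots,w_\nu$, and let $f$ be the linear map with $f(w_j)=f_j$. A vector $\ell=\sum\ell_jw_j$ lies in $\ker f$ exactly when $vL$ is odd, where $L=\sum\ell_jg_j$. In that case
\[
\ell_0=-\frac{L(\infty)}2,\qquad \ell_j=\frac{\operatorname{Res}_{k=-\kappa_j}L}{2\kappa_j}\quad(j\ge1).
\]
We label the index with $\kappa=a$ by $1$, and those with $\kappa=\pm b,\pm c$ by $2\pm,3\pm$. For $i=2,3$ put $\phi_i=\ell_{i+}w_{i+}+\ell_{i-}w_{i-}$.

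By Lemma~\ref{lem-4}(c), every bivector $\ell\wedge u$ with $\ell\in\ker f$ that is supported on allowed pairs gives a relation. If $\ker f=\C\ell$, these are all the relations of the form considered there. For $\ell\wedge\phi_i$, the coefficient of $S[v]$ is $-X_i$, where
\begin{equation}\label{X}
X_i=\sum_{j=i\pm}\ell_j\sum_{p\ne i\pm}\ell_p\,g_p(\kappa_j).
\end{equation}

\begin{lemma}\label{lem-6}
Let $M\in\{2,3\}$.

{\rm(a)} The relations among the nine $S_m$ with $m\in\{M\}\times\{0,\pm2\}^2$ form a space of dimension $2$.

{\rm(b)} The six $S_m$ with $m\in\{M\}\times\{\pm2\}\times\{0,\pm2\}$ are independent if $M=2$, or if $M=3$ and $3C\ne2A+B$.

{\rm(c)} The four $S_m$ with $m=(\pm1,2,\pm2)$ are independent if $2A\ne B+C$. The two $S_m$ with $m=(\pm1,2,0)$ are always independent.
\end{lemma}

\begin{proof}
(a) Take $v=v_{(M,0,0)}$ and $\kappa=\pm b,\pm c$. The nine points correspond to the empty set and the allowed pairs. As in the proof of Theorem~\ref{th-5}, the numerator of $L$ must be $k(a-k)^M$ times an even polynomial, and its degree is at most 4. So $\ker f=\C\ell$, with
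\begin{gather*}
L=\frac{k(a-k)^M}{(k^2-B)(k^2-C)},\qquad \ell_0=\frac{M-2}2,\\
\ell_{2\pm}=\pm\frac{(a\pm b)^M}{4b(B-C)},\qquad \ell_{3\pm}=\pm\frac{(a\pm c)^M}{4c(C-B)} .
\end{gather*}
The bivector $\ell\wedge u$ avoids the pairs $\{2+,2-\}$ and $\{3+,3-\}$ exactly when $u\in\operatorname{span}(w_0,\phi_2,\phi_3)$. Modulo $\ell$, this space has the basis $w_0,\phi_2$.

(b) Now the pairs $\{0,3\pm\}$ and the empty set must also be absent. The first condition leaves only $\ell\wedge\phi_2$, and the second requires $X_2=0$. Write $(a\pm b)^M=\alpha_0\pm\alpha_1$ and $(a\pm c)^M=\beta_0\pm\beta_1$. Then \eqref{X} becomes
\[
X_2=\frac1{4b(B-C)}\left(-2\ell_0\alpha_1+\frac{(B+C)\alpha_1\beta_1-2bc\,\alpha_0\beta_0}{c\,(B-C)^2}\right),
\]
that is,
\[
X_2=\frac{(A-B)(A-C)}{2(C-B)^3}\quad(M=2),\qquad
X_2=\frac{(A-B)^2(3C-2A-B)}{4(B-C)^3}\quad(M=3).
\]
These are nonzero under the stated conditions.

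(c) Take $v=v_{(1,2,0)}$ and $\kappa=a,\pm c$. Again $\ker f=\C\ell$, now with
\begin{gather*}
L=\frac{k(b-k)^2}{(a+k)(k^2-C)},\qquad \ell_0=-\frac12,\\
\ell_1=-\frac{(a+b)^2}{2(A-C)},\qquad \ell_{3\pm}=\pm\frac{(b\pm c)^2}{4c(a\mp c)} .
\end{gather*}
The four points correspond to the pairs $\{0,3\pm\}$ and $\{1,3\pm\}$. The only $\ell\wedge u$ supported on these pairs are the multiples of $\ell\wedge\phi_3$. Since $S[v]$ must be absent, a relation requires $X_3=0$. But
\[
X_3=\sum_\pm\frac{\ell_{3\pm}}2\left(1-\frac{(a+b)^2}{(a\pm c)^2}\right)=\frac{(C-B)(2A-B-C)}{4(A-C)^2}\ne0 .
\]
Finally, $f_0$ and $f_1$ are independent because $\ell_{3\pm}\ne0$. Lemma~\ref{lem-4}(b) gives the last claim.
\end{proof}

\subsection{The count}\label{App-A-2}

Let $M=2$ for the class $(0,0,0)$, and $M=3$ for the class $(1,0,0)$. Write an equation of the class using points with $m_1\ge0$, and consider its terms on the face $m_1=M+2$. If there are any, lowering turns them into a relation on points with $m_1=M$.

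If $|m_2|=4$ occurred in this relation, lowering in direction 2, and if necessary in direction 3, would contradict Lemma~\ref{lem-6}(b). The same holds for $m_3$. So by Lemma~\ref{lem-6}(a), the coefficients on the face $m_1=M+2$ range over a space of dimension at most 2.

This dimension is attained in the box $(M+2,2,2)$. Indeed, take $v=v_{(M+2,0,0)}$ and $\kappa=a,\pm b,\pm c$. Let $\ell\in\ker f$ correspond to
\[
L=\frac{k(a-k)^{M+1}}{(a+k)(k^2-B)(k^2-C)} .
\]
Then $\ell\wedge w_0$ and $\ell\wedge\phi_2$ give two equations. The first contains the points $(M+2,\pm2,0)$ but none of $(M+2,\pm2,\pm2)$, while the second contains the latter. So they are independent on the face.

\medskip\noindent\emph{Class $(0,0,0)$.} The argument applies in each of the three directions. Subtracting the resulting six equations brings any equation into the box $(2,2,2)$, where $\mathcal N=14-8=6$. The dimension is $6+6=12$.

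\medskip\noindent\emph{Class $(1,0,0)$.} After subtracting the two equations in the box $(5,2,2)$, we may assume $|m_1|\le3$. Write the equation using points with $m_2\ge0$, and lower its face $m_2=4$ to a relation on points with $m_2=2$. If $|m_3|=4$ occurred, lowering in direction 3, and if necessary in direction 1, would contradict Lemma~\ref{lem-6}(c).

Hence the relation lives on the 12 points $\{\pm1,\pm3\}\times\{2\}\times\{0,\pm2\}$. Doubling the independent pair $(\pm1,2,0)$ in directions 3 and 1 gives 8 independent points among them. So the coefficients on the face $m_2=4$ range over a space of dimension at most 4. This dimension is attained in the box $(3,4,2)$, because Theorem~\ref{th-4} gives
\[
\mathcal N(3,4,2)\ge30-16=14,\qquad \mathcal N(3,2,2)=18-8=10 .
\]
In the same way the face $m_3=4$ contributes 4 equations, in the box $(3,2,4)$. The dimension is $10+2+4+4=20$.

\medskip
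Adding the classes gives $16+3\cdot8+3\cdot20+12=112$. \qed

\end{document}
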